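\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\vv}{\textup{\textsf{v}}}
\newcommand{\ee}{\textup{\textsf{e}}}
\newcommand{\cc}{\textup{\textsf{c}}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{A Short Proof of Postle's Bounds for the List and Odd Versions of Hadwiger's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2020, Postle proved that graphs with no $K_t$ minor are $O(t(\log\log t)^6)$-list-colorable and that graphs with no odd $K_t$ minor are $O(t(\log\log t)^6)$-colorable. Linear bounds followed in 2026. We give a short, elementary proof of both of Postle's theorems, with the exponent $6$ replaced by $2$.

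The main step shows that every non-null graph with no $K_t$ minor has a non-empty set of at most $t\log^2 t$ vertices, each with $O(t(\log\log t)^2)$ neighbors outside the set. We prove this by estimating in two ways the expected number of components of a random induced subgraph. No result on connectivity, linkages or small dense subgraphs is used.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. A graph \emph{has an $H$ minor} if it can be turned into a copy of $H$ by deleting vertices, deleting edges and contracting edges. The study of colorings of graphs that exclude the complete graph $K_t$ as a minor has been driven by a conjecture from 1943.

\begin{conj}[Hadwiger~\cite{Had43}]\label{c:had}
If $G$ has no $K_t$ minor, then $\chi(G)\le t-1$.
\end{conj}

The density theorem of Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} gives $\chi(G)=O(t\sqrt{\log t})$, and no better order of magnitude follows from degeneracy alone. Norin, Postle and Song~\cite{NPS23} were the first to pass this barrier. Delcourt and Postle~\cite{DP25} reached $O(t\log\log t)$, and Liu and Luo~\cite{LL26} reached $O(t\log\log\log t)$. In 2026, Norin and Steiner~\cite{NS26} proved a linear bound, while OpenAI~\cite{OAIa} disproved Conjecture~\ref{c:had} itself.

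\subsection{List Hadwiger's}

A graph $G$ is \emph{$m$-list-colorable} if, whenever each vertex $v$ is given a list $L(v)$ of at least $m$ colors, $G$ has a proper coloring in which each vertex receives a color from its list. The list analogue of Conjecture~\ref{c:had} has long been known to fail (see~\cite{BJW11}), and Kawarabayashi and Mohar~\cite{KM07} conjectured a linear bound in its place. Norin and Postle~\cite{NP23} showed that lists of size $O(t(\log t)^\beta)$ suffice for every $\beta>1/4$. Postle~\cite{Pos20} lowered this to $O(t(\log\log t)^6)$, which covers every $\beta>0$. Our purpose is to give a simple proof of his theorem, in the following stronger form.

\begin{thm}\label{t:list}
For $t\ge 3$, all graphs with no $K_t$ minor are $O(t(\log\log t)^2)$-list-colorable.
\end{thm}

The bound itself is not new. Delcourt and Postle outlined it in the first version of~\cite{DP25}, and Gu and Xu obtained $O(t\log\log t)$ (see~\cite{GX26}). OpenAI~\cite{OAIb} then proved a linear bound. Gu and Xu~\cite{GX26} shortened that proof, and Postle and Wood made the constant explicit in the first version of~\cite{OPW26}.

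These proofs all follow the plan of~\cite{Pos20}. They extract highly connected subgraphs that remain hard to color, and find small dense subgraphs inside them. They then use linkage theorems in two constructions of a complete minor, one sequential and one recursive, while accounting for the colors lost to the connecting paths. Here all of these steps are replaced by two estimates of a single expectation. The only facts about minors that we quote are the Kostochka--Thomason bound and the Duchet--Meyniel bound on the independence number.

Section 5 of the revised version of~\cite{OPW26}, by Oum, Postle and Wood, gives a short proof that lists of size $221(t-1)$ suffice. We have not been able to consult that section, so the description above is not meant to cover it, and we cannot exclude some overlap of ideas. Any linear bound includes a linear bound for graphs on $t(\log t)^{O(1)}$ vertices, which was the last obstacle left by~\cite{DP25}. For Theorem~\ref{t:list}, a greedy argument handles such graphs.

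\subsection{Odd Hadwiger's}

A graph $G$ \emph{has an odd $K_t$ minor} if some subgraph $G'$ of $G$ has an edge cut whose contraction turns $G'$ into $K_t$. Gerards and Seymour (see~\cite[p.~115]{JT95}) proposed the analogue of Conjecture~\ref{c:had} for odd minors. Geelen, Gerards, Reed, Seymour and Vetta~\cite{GGRSV09} proved that $O(t\sqrt{\log t})$ colors suffice. Norin and Song~\cite{NS22} improved this to $O(t(\log t)^\beta)$ for every $\beta>1/4$, and the second main theorem of~\cite{Pos20} gives $O(t(\log\log t)^6)$. We recover that theorem as well.

\begin{thm}\label{t:odd}
For $t\ge 3$, all graphs with no odd $K_t$ minor are $O(t(\log\log t)^2)$-colorable.
\end{thm}

It follows from Theorem~\ref{t:list} by a reduction of Steiner~\cite{Ste22}, whose proof we include.

\subsubsection*{Notation}

We write $\vv(G)$ and $\ee(G)$ for the numbers of vertices and edges of $G$. For $R\subseteq V(G)$, let $\cc(R)$ be the number of components of $G[R]$, and let $N[R]$ consist of the vertices that lie in $R$ or have a neighbor in $R$. Components are identified with their vertex sets. A \emph{$p$-random} subset of $V(G)$ contains each vertex independently with probability $p$. Logarithms are natural, $[n]=\{1,\ldots,n\}$, and all implied constants are absolute.

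\section{Outline of Proof}\label{s:outline}

Three parameters are used throughout the paper:
\[
h:=\lceil 4\log\log t\rceil,\qquad k:=4th^2,\qquad s:=t\log^2 t.
\]
We call the integer $t$ \emph{large} if it exceeds a suitable absolute constant.

\subsection{Main Technical Theorem}

A graph with no $K_t$ minor need not have a vertex of degree close to $t$. We look instead for a small set whose vertices have few neighbors outside it. The following notion is due to Esperet and Ochem~\cite{EO16}; we use the convention of Dvo\v{r}\'ak and Norin~\cite{DN17}.

\begin{definition}
A \emph{$k$-island} in $G$ is a non-empty set $X\subseteq V(G)$ in which every vertex has fewer than $k$ neighbors outside $X$. A \emph{small island} is a $k$-island with at most $s$ vertices.
\end{definition}

\begin{thm}\label{t:island}
If $t$ is large, then every non-null graph with no $K_t$ minor has a small island.
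\end{thm}

In~\cite{EO16,DN17}, islands are used for clustered coloring, where any bound on their size will do. Ours are so small that they can be colored properly.

\begin{restatable}{lem}{SmallLemma}\label{l:small}
If $t$ is large, then every graph with no $K_t$ minor and at most $s$ vertices is $4th$-list-colorable.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{t:list}]
A graph with no $K_t$ minor has no larger complete minor, so we may assume that $t$ is large. We show by induction on $\vv(G)$ that a graph $G$ with no $K_t$ minor can be colored from any lists of size $k+4th=O(t(\log\log t)^2)$.

If $G$ is non-null, take a small island $X$ by Theorem~\ref{t:island} and color $G-X$ by induction. From the list of each $v\in X$, delete the colors given to the neighbors of $v$ outside $X$. At least $4th$ colors remain in each list, so Lemma~\ref{l:small} extends the coloring to $X$.
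\end{proof}

Theorem~\ref{t:odd} is immediate from Theorem~\ref{t:list} and the next lemma.

\begin{restatable}[Steiner~\cite{Ste22}]{lem}{OddLemma}\label{l:odd}
If all graphs with no $K_t$ minor are $m$-colorable, then all graphs with no odd $K_t$ minor are $2m$-colorable.
\end{restatable}

\subsection{Outline of Proof of Main Technical Theorem}

Theorem~\ref{t:island} comes from two opposing estimates.

\begin{restatable}{lem}{ManyLemma}\label{l:many}
Let $t\ge3$, and let $G$ be an $n$-vertex graph with no $K_t$ minor and minimum degree at least $8t$. If $R$ is a $\frac1{4t}$-random subset of $V(G)$, then
\[
\E[\cc(R)]\ge \frac{n}{16t\log t}.
\]
\end{restatable}

\begin{restatable}{lem}{FewLemma}\label{l:few}
Let $t$ be large, and let $G$ be an $n$-vertex graph with no $K_t$ minor and no small island. If $R$ is a $\frac1{4t}$-random subset of $V(G)$, then
\[
\E[\cc(R)]=O\left(\frac{n}{t(\log t)^{3/2}}\right).
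\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{t:island}]
In a counterexample no single vertex forms a $k$-island, so the minimum degree is at least $k\ge 8t$. Hence Lemmas~\ref{l:many} and~\ref{l:few} both apply. For large $t$ their conclusions contradict each other.
\end{proof}

\subsection{Outline of Paper}

Section~\ref{s:previous} states the results we quote. Section~\ref{s:prelim} proves Lemmas~\ref{l:small} and~\ref{l:odd} and a density bound for bipartite graphs. These three facts are essentially known, and we prove them to keep the paper self-contained.

Section~\ref{s:many} proves Lemma~\ref{l:many}. If random sets had few components, then contracting the components of $2t$ disjoint random sets would give a minor that violates the bipartite density bound. Section~\ref{s:few} proves Lemma~\ref{l:few}. We expose $R$ in $h$ rounds. When there is no small island, each round is likely to connect a typical component to a vertex outside its neighborhood, and so to another component. The number of components therefore falls geometrically.

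\section{Previous Results}\label{s:previous}

We use two classical theorems on minors.

\begin{thm}[Kostochka~\cite{Kos84}, Thomason~\cite{Tho84}]\label{t:KT}
If $t\ge 2$ and $G$ has no $K_t$ minor, then $\ee(G)=O(t\sqrt{\log t}\cdot\vv(G))$.
\end{thm}

\begin{thm}[Duchet and Meyniel~\cite{DM82}]\label{t:DM}
If $G$ has no $K_t$ minor, then $G$ has an independent set of size at least $\vv(G)/(2t)$.
\end{thm}

We also use the Chernoff bound once: a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Preliminaries}\label{s:prelim}

\subsection{Small Graphs}

Splitting the colors at random goes back to Alon~\cite{Alo92}, and Norin and Postle~\cite{NP23} combined it with Theorem~\ref{t:DM} to color small graphs from lists. Stronger forms of the next lemma, with much longer proofs, appear in~\cite{OAIb,GX26}.

\SmallLemma*

\begin{proof}
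We may assume that every list $L(v)$ has exactly $4th$ colors. Place each color independently and uniformly in one of $h$ palettes. A given list has fewer than $2t$ colors in a given palette with probability at most $e^{-t/2}$. As $she^{-t/2}<1$, we can fix palettes so that every list has at least $2t$ colors in every palette.

We claim that one palette suffices to color at least half of the currently uncolored vertices. Take its colors in turn, and give each color $\gamma$ to a largest independent set of still uncolored vertices whose lists contain $\gamma$. Let $W$ be the set left uncolored at the end. By Theorem~\ref{t:DM}, color $\gamma$ was given to at least $|\{w\in W:\gamma\in L(w)\}|/(2t)$ vertices. Summing over the palette shows that at least $|W|$ vertices were colored, which proves the claim.

Since $2^h\ge\log^2t$, the first $h-1$ palettes leave at most $s/2^{h-1}\le 2t$ vertices uncolored. Greedily give these distinct colors from the last palette.
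\end{proof}

\subsection{Parity}

The following statement and its proof are Steiner's.

\OddLemma*

\begin{proof}
Let $G$ have no odd $K_t$ minor. Partition $V(G)$ into $X_1,\ldots,X_r$, where $X_i$ is a maximal subset of $V(G)\setminus(X_1\cup\dots\cup X_{i-1})$ that induces a connected bipartite graph. Let $\sigma:V(G)\to\{1,2\}$ be a proper coloring on each $G[X_i]$, and let $H$ be the graph on $[r]$ obtained by contracting each $X_i$.

If $ij\in E(H)$ and $i<j$, then some $v\in X_j$ has a neighbor in $X_i$. By the maximality of $X_i$, the vertex $v$ has neighbors of both colors in $X_i$. Thus $X_i$ and $X_j$ are joined both by a monochromatic edge and by a bichromatic edge.

Suppose $H$ has a $K_t$ minor, given by disjoint, connected, pairwise adjacent sets $M_1,\ldots,M_t$. Each set $\bigcup_{i\in M_a}X_i$ is spanned by a tree of bichromatic edges, and every two of these $t$ trees are joined by a monochromatic edge. Let $G'$ consist of the trees and one such edge for each pair. The tree edges form the cut of $G'$ defined by $\sigma$, and contracting them gives $K_t$, a contradiction.

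Hence $H$ has a proper $m$-coloring $\phi$. Coloring each $v\in X_i$ with $(\phi(i),\sigma(v))$ gives a proper $2m$-coloring of $G$.
\end{proof}

\subsection{A Density Result}

The next lemma is an easy variant of the theorem of Norin and Postle~\cite{NP23} on unbalanced bipartite graphs. The proof follows their idea, and the degree assumption removes the calculations.

\begin{lem}\label{l:bip}
Let $t\ge3$, and let $H$ be a graph with bipartition $(A,B)$ and no $K_t$ minor. If every vertex of $B$ has degree at most $2t$, then
\[
\ee(H)\le t|B|+(2t\log t)|A|.
\]
\end{lem}

\begin{proof}
We use induction on $|B|$, the case $B=\emptyset$ being trivial. Let $b\in B$. If $b$ has degree at most $t$, apply induction to $H-b$. Otherwise let $S$ be a set of $t$ neighbors of $b$.

Suppose that every two vertices of $S$ have more than $t\log t$ common neighbors. Contract each vertex of $B$ that has a neighbor in $S$ into one such neighbor, chosen uniformly and independently. For distinct $a,a'\in S$, each common neighbor is contracted into $a$ or $a'$ with probability at least $2/t$, and this makes $a$ and $a'$ adjacent. So they remain non-adjacent with probability at most $(1-2/t)^{t\log t}\le t^{-2}$. By the union bound, some outcome turns $S$ into a clique, a contradiction.

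Hence some distinct $a,a'\in S$ have at most $t\log t$ common neighbors. Delete $b$ and identify $a$ with $a'$. The resulting bipartite graph is a minor of $H$, because $aba'$ is a path. Each side has lost one vertex, and no degree in $B$ has increased. At most $2t+t\log t\le t+2t\log t$ edges have been lost, so induction completes the proof.
\end{proof}

\section{Finding Many Components in a Graph with No $K_t$ Minor}\label{s:many}

We use a random labeling to obtain disjoint connected sets, as is done for packing Steiner trees in~\cite{CS07} and connected dominating sets in~\cite{CGK14}. Unlike in those problems, we do not need any label class to be connected.

\ManyLemma*

\begin{proof}
Give each vertex an independent uniform label from $[4t]$, and let $V_i$ be the set of vertices with label $i$. Each $V_i$ has the same distribution as $R$. Let $A$ be the set of all components of the graphs $G[V_1],\ldots,G[V_{2t}]$, and let $B=V_{2t+1}\cup\dots\cup V_{4t}$. Then $\E|A|=2t\,\E[\cc(R)]$ and $\E|B|=n/2$.

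Define a graph $H$ with bipartition $(A,B)$ as follows. For each $b\in B$ and each $i\in[2t]$ such that $b$ has a neighbor in $V_i$, join $b$ to exactly one component of $G[V_i]$ that contains a neighbor of $b$. Then $H$ is a minor of $G$, and every vertex of $B$ has degree at most $2t$ in $H$.

Fix $v\in V(G)$ and $i\in[2t]$. The probability that $v$ lies in $B$ and has a neighbor in $V_i$ is at least
\[
\frac12\left(1-\Bigl(1-\frac1{4t}\Bigr)^{8t}\right)\ge\frac{1-e^{-2}}2\ge\frac38 .
\]
Thus $\E[\ee(H)]\ge 3tn/4$. Taking expectations in Lemma~\ref{l:bip} gives
\[
\frac{3tn}{4}\le\frac{tn}{2}+(4t^2\log t)\,\E[\cc(R)],
\]
which rearranges to the stated bound.
\end{proof}

\section{Merging Components in a Graph with No Small Island}\label{s:few}

We first show that, in the absence of small islands, a random set is likely to contain a route out of any given small set. The ordering below is the order of infection in bootstrap percolation, whose relation to islands is observed in~\cite{DN17}.

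\begin{lem}\label{l:escape}
Let $G$ have no small island, let $v\in Z\subseteq V(G)$ with $|Z|\le s$, and let $Q$ be a $p$-random subset of $V(G)$. Let $K$ be the component of $G[Q\cup\{v\}]$ that contains $v$. Then $K\subseteq Z$ with probability at most $(1+ps)e^{-pk}$.
\end{lem}

\begin{proof}
No subset of $Z$ is a $k$-island. Removing one vertex at a time, we can therefore order $Z$ as $z_1,\ldots,z_m$ so that each $z_i$ has a set $N_i$ of $k$ neighbors outside $\{z_i,\ldots,z_m\}$. These choices do not depend on $Q$.

Suppose $K\subseteq Z$, and let $i$ be least with $z_i\in K$. Then $z_i\in Q\cup\{v\}$. Also $N_i\cap Q=\emptyset$, since a vertex of $N_i\cap Q$ would belong to $K\subseteq\{z_i,\ldots,z_m\}$. For a fixed $i$, these two conditions hold together with probability $(1-p)^k$ if $z_i=v$, and with probability $p(1-p)^k$ otherwise. Summing over $i$ gives the result.
\end{proof}

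Exposing a random vertex set in layers, so that each layer merges a constant fraction of the components, is a method of Censor-Hillel, Ghaffari and Kuhn~\cite{CGK14}. They rely on high connectivity to produce the mergers. Here Lemma~\ref{l:escape} takes its place.

\FewLemma*

\begin{proof}
Define $p\in(0,1)$ by $(1-p)^h=1-\frac1{4t}$. Then $\frac1{4th}\le p\le\frac1{4t}$, and so $pk\ge h$. As $t$ is large,
\begin{equation}\label{e:par}
e^{-pk}\le(\log t)^{-4}\qquad\text{and}\qquad(1+ps)e^{-pk}\le\frac16 .
\end{equation}
Let $Q_1,\ldots,Q_h$ be independent $p$-random subsets of $V(G)$. Put $R_j=Q_1\cup\dots\cup Q_j$ and $c_j=\E[\cc(R_j)]$. The set $R_h$ is $\frac1{4t}$-random, so our task is to bound $c_h$.

Fix $j\in[h-1]$. Every component $K$ of $G[R_{j+1}]$ has at least one of the following types:
\begin{enumerate}
\item[(i)] $K$ contains a vertex of $Q_{j+1}\setminus N[R_j]$;
\item[(ii)] $K$ contains at least two components of $G[R_j]$;
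\item[(iii)] $C\subseteq K\subseteq N[C]$ for a component $C$ of $G[R_j]$ with $|N[C]|\le s$;
\item[(iv)] $C\subseteq K\subseteq N[C]$ for a component $C$ of $G[R_j]$ with $|N[C]|>s$.
\end{enumerate}
Indeed, if (i) fails, then each vertex of $K$ lies in $N[C]$ for some component $C$ of $G[R_j]$, and any such $C$ is contained in $K$. If (ii) also fails, then the same $C$ serves for all vertices of $K$. We now bound the expected number of components of each type.

\emph{Type (i).} Every vertex has degree at least $k$, since it does not form a $k$-island. It therefore lies in $Q_{j+1}\setminus N[R_j]$ with probability at most $pe^{-pk}$. This type contributes at most $npe^{-pk}$.

\emph{Type (ii).} There are at most $\cc(R_j)/2$ such components, so this type contributes at most $c_j/2$.

\emph{Type (iii).} Condition on $R_j$. Fix a component $C$ of $G[R_j]$ with $|N[C]|\le s$ and a vertex $v\in C$. If $C\subseteq K\subseteq N[C]$, then the component of $G[Q_{j+1}\cup\{v\}]$ containing $v$ lies within $N[C]$. By Lemma~\ref{l:escape} and~\eqref{e:par}, this has probability at most $1/6$. This type contributes at most $c_j/6$.

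\emph{Type (iv).} The sum of $|N[C]|$ over all components $C$ of $G[R_j]$ is at most $\sum_{v\in R_j}(1+\deg_G(v))$, whose expectation is at most $(n+2\ee(G))/(4t)$. This type contributes at most $(n+2\ee(G))/(4ts)$.

Adding the four bounds and applying~\eqref{e:par} and Theorem~\ref{t:KT}, we obtain
\[
c_{j+1}\le\frac23c_j+\eta,\qquad\text{where}\quad
\eta:=npe^{-pk}+\frac{n+2\ee(G)}{4ts}=O\left(\frac{n}{t(\log t)^{3/2}}\right).
\]
Finally, $c_1\le pn\le n/t$, and $(2/3)^h\le(\log t)^{-3/2}$ because $4\log(3/2)>3/2$. Hence
\[
c_h\le\Bigl(\frac23\Bigr)^{h-1}\frac nt+3\eta=O\left(\frac{n}{t(\log t)^{3/2}}\right).\qedhere
\]
\end{proof}

\end{document}
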